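\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Tails of isotropic L\'evy processes]{A short proof of the tail asymptotics of isotropic L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an isotropic L\'evy process with characteristic exponent $\psi(|\xi|)$, and let $g(\lambda)=\psi(\lambda)-\frac\lambda2\psi'(\lambda)$ be regularly varying. Kim and Mimica proved that $\P(|X_t|\ge r)$ is asymptotic to a constant multiple of $tg(r^{-1})$ when $t\psi(r^{-1})^2/g(r^{-1})\to0$. We give a short proof, which compares $X_t$ with a Gaussian vector by means of a smooth cutoff and dominated convergence. It uses no Tauberian theorem and treats all indices, at zero and at infinity, at once. It also removes a restriction on the diffusion part and finds the threshold at which the formula fails. The companion theorems on subordinators and on unimodal transition densities are proved as well.
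\end{abstract}

\maketitle

\section{Introduction and main results}

This paper gives a simpler proof of the main results of Kim and Mimica \cite{KM}, which describe the distribution of a L\'evy process far from its starting point in terms of its exponent.

The model result is the asymptotic formula of Blumenthal and Getoor \cite{BG} for the density of an isotropic stable process. Cygan, Grzywny and Trojan \cite{CGT} extended it to unimodal processes whose exponent $\psi$ varies regularly with index in $(0,2)$, and slowly varying exponents are studied in \cite{GRT}. At index $2$ the tail is of smaller order than $t\psi(r^{-1})$. Kim and Mimica showed that the correct quantity is obtained by replacing $\psi$ with
\[
g(\lambda):=\psi(\lambda)-\tfrac{\lambda}{2}\psi'(\lambda).
\]

Both \cite{CGT} and \cite{KM} compute the Laplace transform of the tail of $|X_t|^2$ and invert it by a Tauberian argument, followed by a monotone density argument. In addition, \cite{KM} introduces an auxiliary Bernstein function, compares its derivative with $g$, and proves in three cases that $\psi$ inherits regular variation from $g$. The integrals that arise are split and estimated by Potter's bounds. We know of no other proof in this generality.

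Our proof needs none of these steps. With $\lambda=r^{-1}$ we write
\begin{equation}\label{e:idea}
\psi(\lambda s)=s^2\psi(\lambda)+g(\lambda)R_\lambda(s).
\end{equation}
The first term is the exponent of a Gaussian vector, whose tail is negligible. The remainder $R_\lambda(s)$ converges and is bounded by a multiple of $1+s^4$. We may therefore integrate it against the Fourier transform of a smooth cutoff and pass to the limit, and this gives the tail directly.

A measurable function $\ell$, positive near $0$ (near $\infty$), \emph{varies regularly} there with index $\alpha$ if $\ell(\lambda s)/\ell(\lambda)\to s^\alpha$ for all $s>0$ as $\lambda\to0$ ($\lambda\to\infty$). The only fact about such functions that we use is the uniform convergence theorem: this convergence is uniform for $s$ in compact subsets of $(0,\infty)$ \cite[Theorem 1.5.2]{BGT}. A limit in $(t,r)$ under stated conditions means the limit along every sequence that satisfies them, and $\sim$ means that the ratio tends to $1$.

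We begin with subordinators. Let $T$ be a subordinator with $\E e^{-\lambda T_t}=e^{-t\phi(\lambda)}$, and put $H(\lambda):=\phi(\lambda)-\lambda\phi'(\lambda)$.

\begin{Thm}\label{t:sub}
If $H$ varies regularly at $0$ (at $\infty$, respectively) with index $\gamma\in[0,2)$, then
\[
\P(T_t\ge r)\sim\frac{tH(r^{-1})}{\Gamma(2-\gamma)},\qquad r\to\infty\ (r\to0,\text{ resp.})\ \text{ and }\ t\phi(r^{-1})\to0.
\]
\end{Thm}

This contains \cite[Theorem 1.1]{KM}, whose condition $t\phi(r^{-1})^2/H(r^{-1})\to0$ implies ours because $H\le\phi$. Bounds up to constant factors in the range where $t\phi(r^{-1})$ is small can be found in \cite{CK}.

Next, let $X$ be an isotropic L\'evy process in $\R^d$, $d\ge1$. Thus $\E e^{i\xi\cdot X_t}=e^{-t\psi(|\xi|)}$, where
\begin{equation}\label{e:LK}
\psi(|\xi|)=\eta|\xi|^2+\int_{\R^d}(1-\cos\xi\cdot x)\,\nu(dx),
\end{equation}
$\eta\ge0$ and $\nu$ is the L\'evy measure. We take $\psi$ to be differentiable on $(0,\infty)$, as the definition of $g$ presupposes. The main theorem is \cite[Theorem 1.3]{KM}.

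\begin{Thm}\label{t:main}
Suppose that $g$ varies regularly at $0$ with index $\alpha\in[0,4)$ (at $\infty$ with index $\alpha\ge0$, respectively). In the second case necessarily $\alpha\le2$. In both cases
\begin{equation}\label{e:main}
\P(|X_t|\ge r)\sim A\,tg(r^{-1}),\qquad A:=\frac{2^{\alpha}\,\Gamma(\frac{d+\alpha}2)}{\Gamma(\frac d2)\,\Gamma(2-\frac\alpha2)},
\end{equation}
as
\begin{equation}\label{e:range}
r\to\infty\ (r\to0,\text{ resp.})\quad\text{and}\quad \frac{t\psi(r^{-1})^2}{g(r^{-1})}\to0.
\end{equation}
\end{Thm}

\begin{Rem}
The statement differs from that of \cite{KM} in two ways. First, we do not assume $\eta=0$ when $g$ varies regularly at $\infty$ with $\alpha<2$. Second, the arXiv version of \cite[Theorem 1.3]{KM} has $2^{\alpha-1}$ in place of $2^\alpha$. This is a slip, since Propositions 3.4 and 3.6 there give $2^\alpha$. For the Cauchy process on $\R$, for instance, $g(\lambda)=\lambda/2$ and $\P(|X_t|\ge r)=\frac2\pi\arctan\frac tr$, in agreement with $A=4/\pi$.
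\end{Rem}

We call $X$ \emph{unimodal} if each $X_t$ has a radial non-increasing density $p(t,x)$ on $\R^d\setminus\{0\}$. By a theorem of Watanabe \cite{Wa}, $\nu$ then has a radial non-increasing density $J(x)$. The next result is \cite[Theorem 1.4]{KM}, again with no restriction on $\eta$.

\begin{Thm}\label{t:dens}
In the setting of Theorem \ref{t:main}, let $X$ be unimodal and $\alpha>0$. Put $B:=\alpha2^{\alpha-1}\pi^{-d/2}\,\Gamma(\frac{d+\alpha}2)/\Gamma(2-\frac\alpha2)$ and $r=|x|$. Then
\[
p(t,x)\sim B\,tr^{-d}g(r^{-1})\qquad\text{and}\qquad J(x)\sim B\,r^{-d}g(r^{-1}),
\]
the first under \eqref{e:range} and the second as $r\to\infty$ ($r\to0$, resp.).
\end{Thm}

The proof also shows how far \eqref{e:range} can be relaxed.

\begin{Prop}\label{p:sharp}
In the setting of Theorem \ref{t:main}, let $r\to\infty$ ($r\to0$, resp.) and $t\psi(r^{-1})\to0$, and put
\[
L:=t\psi(r^{-1})\log\frac{\psi(r^{-1})}{g(r^{-1})}.
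\]
If $\limsup L<\frac14$, the conclusions of Theorems \ref{t:main} and \ref{t:dens} remain true. If $\liminf L>\frac14$, then $\P(|X_t|\ge r)/(tg(r^{-1}))\to\infty$.
\end{Prop}

Several ingredients are classical. For real-valued random walks, the decomposition of a tail into a Gaussian term and a one-jump term, with its logarithmic threshold, goes back to A.~V. and S.~V.~Nagaev and to Rozovskii; see \cite{Na,Ro,BBY}. Proposition \ref{p:sharp} is an analogue of those results. Passing asymptotics through the Fourier transform by means of test functions is standard for generalized functions \cite{VDZ}, and a Fourier proof of stable large deviations is given in \cite{IT}. Smooth cutoffs appear in \cite{CGT}, in the inversion of the Laplace transform. Lemma \ref{l:exp} is an elementary computation from de Haan's theory \cite[Chapter 3]{BGT}, and Lemma \ref{l:dom} uses a fourth-order form of the truncation inequality for characteristic functions. Section \ref{s:sub} uses Karamata's polynomial approximation \cite{Ka}, and the passage from tails to densities is that of \cite{CGT,KM}.

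Throughout, $\lambda:=r^{-1}$, and $\lambda_0\in\{0,\infty\}$ is the point at which regular variation is assumed. The letter $C$ denotes positive constants that do not depend on $t$, $\lambda$ or $s$, and $a\wedge b:=\min\{a,b\}$. The proof of Theorem \ref{t:main} consists of Lemma \ref{l:exp} and Section \ref{s:iso}.

\section{Tail probabilities of subordinators}\label{s:sub}

The following lemma serves both this section and the next, so in it $\phi$ need not be a Laplace exponent.

\begin{Lem}\label{l:exp}
Let $\phi:(0,\infty)\to[0,\infty)$ be differentiable, and suppose that $H(\lambda)=\phi(\lambda)-\lambda\phi'(\lambda)$ varies regularly at $\lambda_0$ with index $\gamma$. Then, as $\lambda\to\lambda_0$,
\begin{equation}\label{e:h}
h_\lambda(s):=\frac{\phi(\lambda s)-s\phi(\lambda)}{H(\lambda)}\longrightarrow h(s):=s\int_s^1u^{\gamma-2}\,du
\end{equation}
locally uniformly in $s\in(0,\infty)$, and $H\le C\phi$ near $\lambda_0$. If $\gamma<2$, then
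\begin{equation}\label{e:frul}
h(s)=\frac{s}{\Gamma(2-\gamma)}\int_0^\infty(e^{-sv}-e^{-v})\,v^{-\gamma}\,dv.
\end{equation}
\end{Lem}

\begin{proof}
The derivative of $u\mapsto\phi(\lambda u)/u$ is $-H(\lambda u)/u^2$. By the uniform convergence theorem it is bounded on any given compact subset of $(0,\infty)$ once $\lambda$ is near $\lambda_0$. Integrating it gives
\[
h_\lambda(s)=s\int_s^1\frac{H(\lambda u)}{H(\lambda)}\,\frac{du}{u^2},
\]
and \eqref{e:h} follows from the same theorem. Since $0\le\phi(2\lambda)=2\phi(\lambda)+H(\lambda)h_\lambda(2)$ and $h(2)<0$, we get $H\le C\phi$ near $\lambda_0$. For \eqref{e:frul}, integrate $\Gamma(2-\gamma)u^{\gamma-2}=\int_0^\infty e^{-uv}v^{1-\gamma}\,dv$ in $u$ from $s$ to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sub}]
Put $\tau:=t\phi(\lambda)$ and $\varepsilon:=tH(\lambda)$. Both tend to $0$, so we may assume that $Y:=\lambda T_t-\tau\ge-1$. For $j=0,1,2,\dots$ let
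\[
w_j(y):=1-e^{-jy}-j(1-e^{-y}).
\]
Let $\mu$ be the measure on $(0,\infty]$ with $\mu((y,\infty])=y^{-\gamma}/\Gamma(2-\gamma)$ for $0<y<\infty$; for $\gamma=0$ it is the unit mass at $\infty$. We have $w_0=0$, and for $j\ge1$ we have $\E e^{-jY}=e^{-\varepsilon h_\lambda(j)}$, with $h_\lambda(1)=0$. Hence, by \eqref{e:h} and \eqref{e:frul},
\[
\frac{\E w_j(Y)}{\varepsilon}=\frac{1-e^{-\varepsilon h_\lambda(j)}}{\varepsilon}\longrightarrow h(j)=\int_0^\infty w_j'(y)\,\mu((y,\infty])\,dy=\int w_j\,d\mu .
\]
Now $2w_{j+1}-w_j-w_{j+2}=e^{-jy}(1-e^{-y})^2$ for $j\ge0$, and polynomials in $e^{-y}$ are dense in $C([-1,\infty])$. Therefore
\[
\varepsilon^{-1}(1-e^{-y})^2\,\P(Y\in dy)\longrightarrow(1-e^{-y})^2\,\mu(dy)
\]
weakly, as finite measures on $[-1,\infty]$. Since $\mu$ has no atom in $(0,\infty)$, it follows that $\P(Y\ge c)/\varepsilon\to c^{-\gamma}/\Gamma(2-\gamma)$ for every $c>0$. For $0<c<1$ we eventually have $\P(Y\ge1)\le\P(T_t\ge r)\le\P(Y\ge c)$. Let $c\uparrow1$.
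\end{proof}

\section{Tail probabilities of isotropic L\'evy processes}\label{s:iso}

In this section $g$ satisfies the hypothesis of Theorem \ref{t:main}. We apply Lemma \ref{l:exp} to $\phi(\lambda)=\psi(\sqrt\lambda)$, for which $H(\lambda)=g(\sqrt\lambda)$ and $\gamma=\alpha/2$. It shows that the remainder in \eqref{e:idea} satisfies
\begin{equation}\label{e:R}
R_\lambda(s)=\frac{\psi(\lambda s)-s^2\psi(\lambda)}{g(\lambda)}\longrightarrow h(s^2)\qquad\text{as }\lambda\to\lambda_0,
\end{equation}
locally uniformly in $s>0$, and that
\begin{equation}\label{e:gpsi}
g\le C\psi\quad\text{near }\lambda_0.
\end{equation}
If $\lambda_0=\infty$, then \eqref{e:gpsi} and \eqref{e:LK} give $g(2^n)\le C4^n$ for large $n$. As $g(2^{n+1})/g(2^n)\to2^\alpha$, this proves that $\alpha\le2$. In particular $\gamma<2$ in both cases.

The next lemma contains the one estimate that we need.

\begin{Lem}\label{l:dom}
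For all $\lambda$ near $\lambda_0$ and all $s\ge0$, we have $|R_\lambda(s)|\le C(1+s^4)$.
\end{Lem}

\begin{proof}
Let $x_1$ be the first coordinate of $x$, and put $N(\lambda):=\int\big(1\wedge(\lambda x_1)^4\big)\,\nu(dx)$. For real $y$,
\[
\big|(1-\cos sy)-s^2(1-\cos y)\big|\le2(1+s^4)(1\wedge y^4).
\]
This is clear for $|y|\ge1$, and for $|y|<1$ it follows from $|1-\cos z-z^2/2|\le z^4/24$. Taking $y=\lambda x_1$ and using \eqref{e:LK}, in which the diffusion terms cancel, we get
\[
g(\lambda)|R_\lambda(s)|\le2(1+s^4)N(\lambda).
\]
It remains to show that $N(\lambda)\le Cg(\lambda)$. The identity $2(1-\cos z)^2=4(1-\cos z)-(1-\cos2z)$ gives
\[
2\int(1-\cos u\lambda x_1)^2\,\nu(dx)=4\psi(\lambda u)-\psi(2\lambda u)=g(\lambda)\big(4R_\lambda(u)-R_\lambda(2u)\big).
\]
By \eqref{e:R} this is at most $Cg(\lambda)$, uniformly in $u\in[1,2]$. Now integrate in $u$ and use
\[
1\wedge y^4\le C\int_1^2(1-\cos uy)^2\,du .
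\]
The last inequality holds because the integral is continuous and positive for $y\ne0$, is of order $y^4$ at $0$, and tends to $3/2$ as $|y|\to\infty$.
\end{proof}

Let $Z$ be a Gaussian vector in $\R^d$ with $\E e^{i\xi\cdot Z}=e^{-|\xi|^2}$. Then $|Z|^2/4$ has the gamma distribution with shape $d/2$, so that
\begin{equation}\label{e:A}
A=\frac{\E|Z|^\alpha}{\Gamma(2-\gamma)}.
\end{equation}
For $0<a<b$, fix a smooth non-decreasing function $F$ on $[0,\infty)$ with $F=0$ on $[0,a]$ and $F=1$ on $[b,\infty)$. Then
\begin{equation}\label{e:I}
I:=\int_0^\infty\rho^{-\alpha}F'(\rho)\,d\rho\in[b^{-\alpha},a^{-\alpha}].
\end{equation}
The function $1-F(|x|)$ belongs to $C_c^\infty(\R^d)$ and equals $1$ near the origin. Hence there is a real, even Schwartz function $k$ with
\begin{equation}\label{e:k}
1-F(|x|)=\int_{\R^d}e^{i\xi\cdot x}k(\xi)\,d\xi,\qquad\int k(\xi)\,d\xi=1,\qquad\int|\xi|^2k(\xi)\,d\xi=0.
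\end{equation}

\begin{Prop}\label{p:comp}
If $\lambda\to\lambda_0$ and $\tau:=t\psi(\lambda)\to0$, then
\[
\frac{\E F(\lambda|X_t|)-\E F(\sqrt\tau|Z|)}{tg(\lambda)}\longrightarrow\int_{\R^d}h(|\xi|^2)k(\xi)\,d\xi=AI.
\]
\end{Prop}

\begin{proof}
By \eqref{e:k}, \eqref{e:idea} and the mean value theorem, the quotient equals
\[
\int\frac{e^{-\tau|\xi|^2}-e^{-t\psi(\lambda|\xi|)}}{tg(\lambda)}\,k(\xi)\,d\xi=\int e^{-\theta}R_\lambda(|\xi|)\,k(\xi)\,d\xi,
\]
where $\theta$ lies between $\tau|\xi|^2$ and $t\psi(\lambda|\xi|)=\tau|\xi|^2+tg(\lambda)R_\lambda(|\xi|)$. Thus $\theta\ge0$, and $\theta\to0$ for each $\xi$, since $tg(\lambda)\le C\tau$ by \eqref{e:gpsi}. The limit follows from \eqref{e:R}, Lemma \ref{l:dom} and dominated convergence.

To evaluate it, put $m(v):=\E F(\sqrt v|Z|)=1-\int e^{-v|\xi|^2}k(\xi)\,d\xi$. By the last identity in \eqref{e:k},
\[
m'(v)=\int|\xi|^2\big(e^{-v|\xi|^2}-e^{-v}\big)k(\xi)\,d\xi.
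\]
Using \eqref{e:frul}, and then the substitution $\rho=\sqrt v|Z|$, we obtain
\begin{align*}
\Gamma(2-\gamma)\int h(|\xi|^2)k(\xi)\,d\xi&=\int_0^\infty v^{-\gamma}m'(v)\,dv\\
&=\E\int_0^\infty v^{-\gamma}\,\frac{\partial}{\partial v}F(\sqrt v|Z|)\,dv=I\;\E|Z|^\alpha .
\end{align*}
Fubini's theorem applies in the first equality because the integrand in \eqref{e:frul} has constant sign and $|h(s^2)|\le C(1+s^4)$. It applies in the second because $F'\ge0$. Now use \eqref{e:A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:gpsi}, condition \eqref{e:range} implies $\tau\to0$. Put
\[
G_a:=\frac{\P(\sqrt\tau|Z|\ge a)}{tg(\lambda)}.
\]
Since $\1_{[b,\infty)}\le F\le\1_{[a,\infty)}$, Proposition \ref{p:comp} and \eqref{e:I} give, for all $0<a<b$,
\begin{equation}\label{e:two}
\begin{split}
\frac{\P(|X_t|\ge br)}{tg(\lambda)}&\le Aa^{-\alpha}+G_a+o(1),\\
\frac{\P(|X_t|\ge ar)}{tg(\lambda)}&\ge Ab^{-\alpha}+G_b+o(1).
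\end{split}
\end{equation}
By Markov's inequality, $G_a\le a^{-4}\,\E|Z|^4\,t\psi(\lambda)^2/g(\lambda)\to0$ for every $a>0$. Given $c>0$, take $b=c$ and let $a\uparrow c$ in the first bound, and take $a=c$ and let $b\downarrow c$ in the second. This gives
\begin{equation}\label{e:c}
\frac{\P(|X_t|\ge cr)}{tg(\lambda)}\longrightarrow Ac^{-\alpha},
\end{equation}
and the case $c=1$ is \eqref{e:main}.
\end{proof}

\section{Transition densities of unimodal L\'evy processes}

We keep the notation of Section \ref{s:iso}.

\begin{proof}[Proof of Theorem \ref{t:dens}]
We first show that $\nu$ satisfies the analogue of \eqref{e:c}. By \eqref{e:k}, $F(\lambda|x|)=\int(1-\cos\lambda\xi\cdot x)k(\xi)\,d\xi$. Integrate this against $\nu$, using \eqref{e:LK} and $\int|\xi|^2k(\xi)\,d\xi=0$. As in Proposition \ref{p:comp},
\[
\frac1{g(\lambda)}\int F(\lambda|x|)\,\nu(dx)=\int R_\lambda(|\xi|)k(\xi)\,d\xi\longrightarrow AI\qquad\text{as }\lambda\to\lambda_0.
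\]
The argument that gave \eqref{e:c} now gives $\nu(\{|x|\ge cr\})/g(\lambda)\to Ac^{-\alpha}$ for every $c>0$.

Let $\kappa$ be either of the measures $\P(X_t\in\cdot\,)/(tg(\lambda))$ and $\nu/g(\lambda)$, and let $q(|x|)$ be its density on $\R^d\setminus\{0\}$. Let $v_d$ be the volume of the unit ball. Since $q$ is non-increasing, for $0<a<1<b$ we have
\[
\frac{\kappa(\{r\le|x|<br\})}{b^d-1}\le v_d\,r^dq(r)\le\frac{\kappa(\{ar\le|x|<r\})}{1-a^d}.
\]
The outer terms converge to $A(1-b^{-\alpha})/(b^d-1)$ and $A(a^{-\alpha}-1)/(1-a^d)$, and both of these tend to $\alpha A/d$ as $a,b\to1$. Since $dv_d=2\pi^{d/2}/\Gamma(d/2)$, we conclude that $r^dq(r)\to\alpha A/(dv_d)=B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
The bounds \eqref{e:two} need only $\lambda\to\lambda_0$ and $\tau\to0$. Since $|Z|^2/4$ is gamma distributed, $\tau\log\P(\sqrt\tau|Z|\ge a)\to-a^2/4$. Also $-\tau\log(tg(\lambda))=L-\tau\log\tau$. Therefore
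\[
\tau\log G_a=L-\frac{a^2}4+o(1).
\]
If $\limsup L<1/4$, then $G_a\to0$ for all $a$ near $1$. So \eqref{e:c} holds for all $c$ near $1$, which is all that the two theorems require. If $\liminf L>1/4$, then $G_b\to\infty$ for some $b>1$, and we apply the second bound in \eqref{e:two} with $a=1$.
\end{proof}

\begin{Ex}
The last example of \cite{KM} is the subordinate Brownian motion with $\psi(\lambda)=\lambda^2\log(1+\lambda^{-2})$. Here $g(\lambda)=\lambda^2/(1+\lambda^2)$ has index $2$ at $0$, and \eqref{e:range} reads $tr^{-2}(\log r)^2\to0$. Since $L\sim2tr^{-2}\log r\,\log\log r$ as $r\to\infty$, Proposition \ref{p:sharp} gives
\[
p(t,x)\sim4\pi^{-d/2}\,\Gamma\big(\tfrac d2+1\big)\,t|x|^{-d-2}
\]
in the larger range where $r=|x|\to\infty$ and $\limsup tr^{-2}\log r\,\log\log r<1/8$.
\end{Ex}

\end{document}
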